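\documentclass[a4paper,12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\title{A short proof of the Luko\v{t}ka--Rollov\'a theorem\\ on perfect matchings in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}

\newcommand{\oc}{\operatorname{oc}}

\begin{document}

\maketitle

\begin{abstract}
To perform a leaf matching operation is to delete both ends of a pendant edge.
Let $G$ be a $d$-regular cyclically $(d-1+2k)$-edge-connected graph of even order, and let $X$ consist of $d-1+k$ of its edges.
Luko\v{t}ka and Rollov\'a proved that $G-X$ has a perfect matching unless leaf matching operations produce an isolated vertex in it, or more than half of its vertices form an independent set.
We give a short proof of this theorem from Tutte's theorem and a single inequality.
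The proof also shows that, for $d\ge 3$, if there is no perfect matching and no such independent set, then at most $(k-1)/(d-2)$ operations are needed.
\end{abstract}

\section{Introduction}

A set of edges of a graph is a \emph{perfect matching} if it covers each vertex exactly once.
This paper concerns the edges that can be removed from a well-connected regular graph without destroying all its perfect matchings.
The starting point is a theorem of Plesn\'ik~\cite{plesnik}.

\begin{theorem}\label{plesnik}
Removing at most $d-1$ edges from a $d$-regular $(d-1)$-edge-connected graph of even order leaves a graph with a perfect matching.
\end{theorem}

Cruse~\cite{cruse} showed that only the odd edge-cuts matter here.
The bound $d-1$ cannot be raised, since the $d$ edges at a vertex meet every perfect matching.
Whether other sets of $d$ edges do so is one of the questions studied under the name of \emph{matching preclusion}.
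Cheng, Lipman and Lipt\'ak~\cite{cheng} and Lin and Zhang~\cite{lin} addressed it in terms of small edge-cuts and large independent sets.

Luko\v{t}ka and Rollov\'a~\cite{LR} dealt with arbitrarily many removed edges by means of cyclic connectivity.
A graph is \emph{cyclically $h$-edge-connected} if, whenever its vertex set is split into two parts that each induce a subgraph with a circuit, at least $h$ edges join the two parts.
A \emph{leaf matching operation}, or \emph{LM operation}, deletes a vertex of degree~$1$ and its neighbour.
The edge between these two vertices lies in every perfect matching, so the operation does not affect whether a perfect matching exists.
A series of LM operations may be empty.
The main result of~\cite{LR} is the following.

\begin{theorem}[{\cite[Theorem~2]{LR}}]\label{main}
Let $k\ge 0$, let $G$ be a $d$-regular cyclically $(d-1+2k)$-edge-connected graph of even order, and let $X\subseteq E(G)$ with $|X|=d-1+k$.
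Then $G-X$ has no perfect matching if and only if
\begin{enumerate}
\item[(i)] some series of LM operations in $G-X$ produces an isolated vertex, or
\item[(ii)] more than half of the vertices of $G$ form an independent set of $G-X$.
\end{enumerate}
Moreover, the complement of any set as in (ii) induces at most $k-1$ edges of~$G$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{main}.
The proof in~\cite{LR}, the only one we know of, takes a Tutte set that is extremal with respect to two parameters and distinguishes three cases.
The longest case needs an inductive lemma on forests.
There the components left by the Tutte set may be arbitrary trees, and a removable leaf is found by selecting a suitable tree of the forest and counting its vertices by degree.
The other two cases need two separate edge counts and a lower bound on the cuts around all the odd components.

Two observations remove the three cases and the lemma.
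First, every component left by an inclusion-maximal Tutte set is an isolated vertex or contains a circuit.
The forest that arises therefore consists only of the Tutte set and a larger set of such isolated vertices, and it has a removable leaf simply because it has fewer edges than vertices.
Second, one inequality both locates this forest and gives the last assertion of the theorem.

Several ingredients are borrowed.
The use of Tutte's theorem, an edge count and the removal of leaves from a forest follows~\cite{LR}.
The step of moving the neighbour of a leaf into the Tutte set also appears there, in the last of the three cases.
Passing to a maximal Tutte set is a standard device, and our inequality is a version of the count in the textbook proof of Petersen's theorem; see \cite[Section~2.2]{diestel} for both.

The new proof also bounds the number of operations in~(i).

\begin{theorem}\label{bound}
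Let $G$ and $X$ be as in Theorem~\ref{main}, with $d\ge 3$.
If $G-X$ has no perfect matching and (ii) fails, then a series of at most $(k-1)/(d-2)$ LM operations in $G-X$ produces an isolated vertex.
\end{theorem}

For $k=1$ this quickly yields the following characterisation, which in~\cite{LR} requires a further inductive lemma.

\begin{theorem}[{\cite[Theorem~3]{LR}}]\label{kone}
Let $d\ge 3$, let $G$ be a $d$-regular cyclically $(d+1)$-edge-connected graph of even order, and let $X\subseteq E(G)$ with $|X|=d$.
Then $G-X$ has no perfect matching if and only if
\begin{enumerate}
\item[(a)] some vertex is incident with every edge of $X$, or
\item[(b)] $G-X$ has a bipartition in which one class contains both ends of every edge of $X$.
\end{enumerate}
\end{theorem}

Section~\ref{s2} contains the whole proof of Theorem~\ref{main}.
Theorems~\ref{bound} and~\ref{kone} are derived in Section~\ref{s3}.

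\section{Perfect matchings avoiding given edges}\label{s2}

Graphs are finite and may have loops and parallel edges.
For $W\subseteq V(G)$, we write $e(W)$ for the number of edges of $G$ with both ends in $W$, and $\partial(W)$ for the set of edges of $G$ with exactly one end in $W$.
For a subgraph $H$ of the $d$-regular graph $G$, put
$$
b(H)=d\,|V(H)|-2\,|E(H)|.
$$
This number counts the edge-ends at vertices of $H$ that belong to edges outside~$H$.
In particular, $|\partial(V(H))|\le b(H)$.
The number of components of odd order of a graph $F$ is denoted by $\oc(F)$.
The only result we quote is Tutte's theorem~\cite{tutte}: a graph $F$ without a perfect matching has a \emph{Tutte set}, that is, a set $S\subseteq V(F)$ with $\oc(F-S)>|S|$.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $F=G-X$.
Suppose that $S$ is any vertex set for which $F-S$ has at least $|S|+2$ components, and let $H$ range over these components.
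An edge-end counted by $b(H)$ belongs to an edge of $X$ or of $\partial(S)$, so
$$
\sum_H b(H)\le 2|X|+|\partial(S)|=2(d-1+k)+d|S|-2e(S).
$$
Subtracting $d$ for each component gives
\begin{equation}\label{count}
2e(S)+\sum_H\bigl(b(H)-d\bigr)\le 2k-2 .
\end{equation}
Isolated vertices of $F-S$ contribute $0$ to this sum.
If $S$ is the complement of a set as in~(ii), then $F-S$ consists of isolated vertices, and there are at least $|S|+2$ of them because $G$ has even order.
Thus \eqref{count} gives $e(S)\le k-1$, which is the last assertion of the theorem.

Each of (i) and (ii) clearly rules out a perfect matching of $F$.
For the converse, assume that $F$ has no perfect matching and that (ii) fails.
We derive~(i).

\medskip\noindent
\underline{Step 1:} Choosing the Tutte set.
\smallskip

\noindent
Let $S$ be an inclusion-maximal Tutte set of $F$.
As $F$ has even order, $\oc(F-S)\ge |S|+2$.
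By maximality, deleting any further vertex must therefore decrease the number of odd components.
In other words, every component $H$ of $F-S$ is odd, and $H-w$ has no odd component for any $w\in V(H)$.
In particular $H$ has no vertex of degree~$1$, since deleting its neighbour would isolate it.
So $H$ is an isolated vertex or contains a circuit.
Let $I$ be the set of isolated vertices of $F-S$.

\medskip\noindent
\underline{Step 2:} Finding a forest.
\smallskip

\noindent
Some component of $F-S$ contains a circuit, since otherwise $I$ would satisfy~(ii).
By \eqref{count} and $k\ge 0$, one such component $H$ has $b(H)-d<2k$.
The number $b(H)-d=d(|V(H)|-1)-2|E(H)|$ is even, and hence
\begin{equation}\label{cut}
|\partial(V(H))|\le b(H)\le d-2+2k .
\end{equation}
By cyclic connectivity, $G-V(H)$ is a forest.
All other components of $F-S$ are then isolated vertices, so this forest has vertex set $I\cup S$, and $|I|>|S|$.

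\medskip\noindent
\underline{Step 3:} Removing leaves.
\smallskip

\noindent
We have obtained disjoint vertex sets $I$ and $S$ with the following property in~$F$:
\begin{quote}
$|I|>|S|$, the set $I\cup S$ induces a forest, and every edge with an end in $I$ has its other end in $S$.
\end{quote}
The forest has fewer than $|I|+|S|<2|I|$ edges, so some $v\in I$ has degree at most~$1$ in $F$.
If $v$ is not isolated, the LM operation at $v$ deletes one vertex of $I$ and one vertex of $S$.
This preserves the property, so we can repeat.
After at most $|S|$ operations we reach an isolated vertex, and (i) holds.
\end{proof}

Cyclic connectivity was applied only to the cut in~\eqref{cut}.
It is therefore enough to assume it for cuts whose two sides have odd order.

\section{On the number of leaf matching operations}\label{s3}

In this section $I$, $S$ and $H$ are as at the end of Step~2 whenever $G-X$ has no perfect matching and (ii) fails.

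\begin{proof}[Proof of Theorem~\ref{bound}]
The forest $G-V(H)$ has $n=|I|+|S|\ge 2|S|+1$ vertices and at most $n-1$ edges.
By~\eqref{cut},
$$
d-2+2k\ \ge\ |\partial(I\cup S)|\ \ge\ dn-2(n-1)\ \ge\ d+2(d-2)|S| .
$$
Thus $|S|\le (k-1)/(d-2)$, and Step~3 uses at most $|S|$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kone}]
Under (a), the graph $G-X$ has an isolated vertex.
Under (b), counting the edges between the two classes shows that one class has two more vertices than the other.
In either case $G-X$ has no perfect matching.

Conversely, suppose that $G-X$ has no perfect matching, and take $k=1$.
If (ii) fails, the preceding proof gives $S=\emptyset$, so a vertex of $I$ is isolated in $G-X$.
This vertex lies in an induced forest of $G$, so it has no loop and is incident with $d$ distinct edges.
These are all the edges of $X$, and (a) holds.

If (ii) holds with an independent set $A$, put $B=V(G)-A$.
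Theorem~\ref{main} gives $e(B)=0$, so $(A,B)$ is a bipartition of $G-X$ and $2e(A)=d|A|-d|B|\ge 2d$.
Hence at least $d$ edges of $G$ have both ends in $A$.
They all belong to $X$, which has exactly $d$ edges, and (b) holds.
\end{proof}

\end{document}
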